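\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title{Decomposing a triangle-free graph on a surface\\ into a forest and a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, after deleting at most $32g$ vertices, every triangle-free graph of Euler genus $g$ can be decomposed into an induced forest and an induced subgraph with maximum degree at most $1$. For planar graphs this improves the degree bounds $3$ of Feghali and \v{S}\'amal and $2$ of Liu and Xu. For other surfaces the linear dependence on $g$ is best possible.
\end{abstract}

This paper concerns the following problem of Dross, Montassier and Pinlou \cite{dross} and its extension to surfaces.

\begin{problem}\label{problem}
What is the least $d\geq 0$ for which every triangle-free planar graph has a vertex partition into an induced forest and an induced forest with maximum degree at most $d$?
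\end{problem}

They proved $d\leq 5$ by discharging. Feghali and \v{S}\'amal \cite{fs} obtained $d\leq 3$, and Liu and Xu \cite{lx} refined their argument to get $d\leq 2$. One cannot bound the degrees in both parts \cite{mo}. For girth at least five the answer is $0$, by a theorem of Borodin and Glebov \cite{bg}. Raspaud and Wang \cite{rw} conjectured that it is $0$ in Problem~\ref{problem} too, a possibility also raised by Kawarabayashi and Thomassen \cite{kt}. This would imply Gr\"otzsch's theorem.

On other surfaces no such partition need exist, as a union of two induced forests is $4$-colorable. Following Kawarabayashi and Thomassen \cite{kt2}, who extended Gr\"otzsch's theorem in this way, we allow the deletion of a number of vertices that depends only on the surface.

\begin{theorem}\label{thm:main}
Every triangle-free graph $G$ of Euler genus $g$ has a set $X$ of at most $32g$ vertices such that $V(G)\setminus X$ can be partitioned into a set inducing a forest and a set inducing a graph with maximum degree at most one. In particular, $d\leq 1$ in Problem~\ref{problem}.
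\end{theorem}

Disjoint copies of a triangle-free $5$-chromatic graph show that $|X|$ must grow linearly with $g$. In the plane the proof gives more: the matching can be kept away from the vertices of any given face, and any set of vertices on that face spanning at most three edges can be placed in the forest. We do not decide whether $d=0$.

The proof uses Thomassen's list color method \cite{thomassen}. The idea of forcing a set $Q$ of boundary vertices into the forest comes from \cite{kt,fs}, and the word ``scene'' from \cite{fs}. Here $Q$ may span three edges, and the main reduction removes a vertex together with all its neighbors outside $Q$.

\section{The proof of Theorem \ref{thm:main}}

Throughout, $\Sigma$ is a compact connected surface with nonempty boundary. Its boundary components are \emph{cuffs}, and $h(\Sigma)=\max\{0,1-2\chi(\Sigma)\}$, where $\chi$ is the Euler characteristic. An \emph{arc} is a simple curve meeting $\partial\Sigma$ exactly in its ends, which may coincide. It is \emph{inessential} if it cuts off a disk, and \emph{essential} otherwise. Cutting along an arc raises $\chi$ by one. Hence an essential arc leaves one or two surfaces whose values of $h$ sum to at most $h(\Sigma)-1$. An inessential arc leaves a disk and a copy of $\Sigma$.

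A \emph{scene} $S=(G,\Sigma,Q)$ consists of a triangle-free graph $G$ drawn in $\Sigma$ and meeting $\partial\Sigma$ exactly in a set $Q$ of vertices. A \emph{$Q$-edge} is an edge of $G[Q]$. A face is \emph{outer} if it meets $\partial\Sigma$. It is \emph{small} if it is not outer and is an open disk bounded by a cycle of length $4$ or $5$. Such cycles have no chords. A vertex $v\notin Q$ is
\begin{itemize}
\item \emph{exposed} if it is incident with an outer face; a simple curve from $v$ to $\partial\Sigma$ through such a face is a \emph{tether} of $v$;
\item \emph{protected} if it is exposed, or lies on a small face of length $4$ whose other three vertices are in $Q$.
\end{itemize}

A coloring $\varphi:V(G)\to\{0,1,2\}$ is \emph{valid} if all of $Q$ has color $2$ and
\begin{itemize}
\item[(G1)] $\varphi^{-1}(1)$ induces a graph with maximum degree at most one;
\item[(G2)] no protected vertex of color $1$ has a neighbor of color $1$;
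\item[(G3)] no small face has all its vertices colored $2$.
\end{itemize}
Its \emph{cost} is $|\varphi^{-1}(0)|$ plus the least number of edges whose removal turns $G[\varphi^{-1}(2)]$ into a forest. We call $S$ \emph{colorable} if it has a valid coloring of cost at most $16h(\Sigma)$. We call $S$ \emph{good} if it has at most three $Q$-edges, and these are inessential arcs whose ends all lie on one cuff.

\begin{theorem}\label{thm:scene}
Every good scene is colorable.
\end{theorem}

To deduce Theorem~\ref{thm:main}, embed $G$, remove a small open disk from a face and take $Q=\emptyset$. Then $h(\Sigma)\leq 2g$. Let $X$ consist of the vertices of color $0$ and one end of each edge counted in the cost. The stronger planar statement above is the case where $\Sigma$ is a disk.

We need two operations on scenes. To \emph{pull} a vertex to the boundary along a curve, we remove a thin neighborhood of the curve from $\Sigma$, so that the vertex lies on the boundary. When a connected set of vertices touching the boundary is deleted, its neighbors can be pulled along the deleted edges. Pulling preserves $\Sigma$ up to homeomorphism, and other exposed vertices stay exposed.

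A \emph{divider} is an inessential arc with distinct ends that either is a $Q$-edge, or meets $G$ at most in one of its ends. Cutting along dividers with disjoint interiors splits $S$ into scenes, called \emph{pieces}. A $Q$-edge along which we cut belongs to both adjacent pieces, and is pushed slightly into each.

\begin{lemma}\label{lem:pieces}
Let a scene $S$ be cut along dividers with ends on a cuff $K$.
\begin{itemize}
\item[\rm(a)] If every piece is colorable, then so is $S$.
\item[\rm(b)] Suppose that all $Q$-edges are among the dividers, and that $K$ can be split into at most three intervals, none containing both ends of a $Q$-edge. Then every piece is good.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) it suffices to consider one divider. The two graphs share at most a vertex or an edge of $G[Q]$. Every small face of $S$ is a small face of a piece, and every protected vertex is protected in its piece. So the union of the two colorings is valid. The costs add up, and so do the values of $h$.

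For (b), each $Q$-edge of a piece separates a segment of $K$ from that piece. These segments are internally disjoint, and each contains one of the at most three points where $K$ is split.
\end{proof}

From now on, $S=(G,\Sigma,Q)$ is a \emph{minimal counterexample}: a good scene that is not colorable, with $(|V(G)\setminus Q|,|V(G)|,h(\Sigma))$ lexicographically minimum. Sides of a separating curve are taken to be closed. A side is \emph{empty} if it is a disk that meets $G$ only on the curve.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[\rm(a)] Vertices in $Q$ have degree at least two, and all others have degree at least three.
\item[\rm(b)] Every exposed vertex has a neighbor in $Q$.
\item[\rm(c)] Every $Q$-edge has an empty side.
\item[\rm(d)] If $x\notin Q$ has exactly one neighbor $z$ in $Q$, then $zx$ lies on a $4$-cycle.
\end{itemize}
\end{lemma}

\begin{proof}
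If $v$ violates (a), color $G-v$ by minimality. Give $v$ color $1$ if it has two neighbors of color $2$, and color $2$ otherwise. The coloring stays valid and its cost is unchanged. If $v$ violates (b), pull it along a tether. This creates no $Q$-edge, so minimality applies.

If both sides of a $Q$-edge contain further vertices, apply minimality and Lemma~\ref{lem:pieces}(a). So one side contains none. If that side is not a disk, replacing it by one lowers $h$, and minimality applies again. This proves (c).

If (d) fails, contract $zx$ into $z$. This creates no parallel edge, triangle or $Q$-edge. Small faces stay small, and protected vertices other than $x$ stay protected. Color the new scene by minimality and give $x$ color $2$. The result is valid for $S$ and has the same cost.
\end{proof}

By (b), $Q\neq\emptyset$. Fix a cuff $K$ that meets $Q$ and contains the ends of all $Q$-edges. Let $J$ be the subgraph induced by the vertices at distance at most $4$ from $Q\cap K$. The next lemma is the only source of cost.

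\begin{lemma}\label{lem:collar}
No vertex of $Q\setminus K$ is at distance at most $5$ from $Q\cap K$. Moreover, unless $\Sigma$ is a disk, $J$ together with any one tether of a vertex of $J$ lies in an annulus that is a neighborhood of $K$ and avoids the other cuffs.
\end{lemma}

\begin{proof}
Call an arc \emph{short} if, for some $Y\subseteq V(G)\setminus Q$ with $1\leq|Y|\leq 8$, it meets $G-Y$ at most in its ends and avoids all small faces not incident with $Y$. We first show that short arcs are inessential.

Suppose one is essential. Delete $Y$ and all $Q$-edges. From each small face incident with a $Q$-edge, also delete a vertex outside $Q$. There are at most three such faces by Lemma~\ref{lem:basic}(c). Now cut along the arc, which creates at most two additional copies of vertices of $Q$. The resulting one or two scenes are good, and so have valid colorings of total cost at most $16h(\Sigma)-16$. Giving the deleted vertices color $0$ yields a valid coloring of $S$. The cost rises by at most $8+3$ for these vertices, $3$ for the $Q$-edges and $2$ for identifying the copies. So $S$ is colorable, a contradiction.

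A shortest path from $Q\cap K$ to $Q\setminus K$ is an essential arc of length at least two. It is not short, which gives the first assertion.

For the second, take a breadth-first spanning forest of $J$ rooted at $Q\cap K$. A thin neighborhood $N$ of the union of this forest and $K$ is an annulus. The remaining edges of $J$ and the tether give disjoint arcs in the closure of $\Sigma\setminus N$. Each of them cuts off a disk. For $Q$-edges this holds because $S$ is good. Every other one extends alongside the forest to a short arc of $\Sigma$. As $\Sigma$ is not a disk, any two of these disks are nested or disjoint. A thin neighborhood of their union with $N$ is the required annulus.
\end{proof}

Thus every arc or cycle formed from $J$ and a tether separates $\Sigma$, just as in the plane. Let $L$ be a side of such an arc, or the \emph{inside} of such a cycle, meaning the side not containing $K$. Consider $L$ and the surface obtained from $\Sigma$ by replacing $L$ with a disk. One of the two is a disk and the other is homeomorphic to $\Sigma$.

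\begin{lemma}\label{lem:clean}
The following hold.
\begin{itemize}
\item[\rm(a)] Every cycle of length at most $5$ with a vertex at distance at most $1$ from $Q\cap K$ bounds a small face.
\item[\rm(b)] Let $v_0v_1v_2v_3$ be a path with $v_3\in Q\cap K$ and $v_1,v_2\notin Q$. Suppose that $v_0\in Q$, or that $v_0$ is exposed and the path is extended by a tether of $v_0$. If a side $L$ of this arc contains no edge with both ends in $Q\cup\{v_0\}$, then $L$ is empty.
\item[\rm(c)] If the $Q$-edges form a matching, then no path $v_0v_1v_2$ with $v_0,v_2\in Q\cap K$ and $v_1\notin Q$ has $Q$-edges on both sides.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the three parts together. Let $R$ be an offending cycle or path. In (a) let $L$ be its inside, and in (c) a side with exactly one $Q$-edge. In (c), the other side contains a vertex outside $Q\cup\{v_1\}$. Otherwise Lemma~\ref{lem:basic}(a) would make both ends of a $Q$-edge there adjacent to $v_1$.

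Replacing $L$ by an empty disk gives a smaller good scene $S_1$. Let $\varphi_1$ be its coloring given by minimality. Obtain a coloring $\psi$ of $R$ from $\varphi_1$ by changing each $0$ to $2$, with one exception: in (a), if no vertex of $R$ has color $1$, then one vertex of color $0$ receives color $1$. Such a vertex exists by (G3).

In (a), let $U$ be the vertex set of a largest component of $R[\psi^{-1}(1)]$, so $1\leq|U|\leq 2$. In (b) and (c), let $U=\{v_0\}$ if $\psi(v_0)=1$, and $U=\emptyset$ otherwise. In these two parts no two adjacent vertices of $R$ have color $1$, by (G2) for $S_1$. So in every case $R-U$ is a path whose ends have color $2$ and which has at most one vertex $w$ of color $1$.

Form a scene $S_2$ from the drawing in $L$, widened by a thin strip along $R$, as follows. If $w$ exists, add a vertex $p$ in the strip, adjacent to the two neighbors of $w$ on $R$, so that these four vertices bound a small face. Delete $U$. Pull to the boundary the vertex $p$, the neighbors of $U$ and the vertices of $\psi^{-1}(2)$.

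The cuff along $R$ splits into at most three intervals carrying independent sets. With $p$ standing in for $w$, these sets are:
\begin{itemize}
\item in (a), the neighborhood of each vertex of $U$, and each inner vertex of $R-U$ by itself, which gives $|V(R)|-2$ sets;
\item in (b) with $U=\emptyset$, the sets $(Q\cap K\cap L)\cup\{v_0\}$, $\{v_1\}$ and $\{v_2\}$;
\item in (b) with $U=\{v_0\}$, the set $Q\cap K\cap L$, the neighbors of $v_0$ in $L$, and $\{v_2\}$;
\item in (c), the set $\{v_1\}$ and the two parts of $Q\cap K\cap L$ obtained by splitting between the ends of its $Q$-edge.
\end{itemize}
By Lemma~\ref{lem:collar}, all edges between boundary vertices of $S_2$ are dividers with ends on this cuff. Cut along them. The pieces are good by Lemma~\ref{lem:pieces}(b). They also have fewer non-boundary vertices than $S$: we lose $U$ in (a), one of $v_1,v_2$ in (b), and a vertex on the other side in (c). So $S_2$ is colorable, say by $\varphi_2$. If $w$ exists, then it is protected in $S_2$, and $\varphi_2(w)\neq 2$ by (G3).

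Let $\varphi$ give color $0$ to each vertex with color $0$ in $\varphi_1$ or $\varphi_2$. On all other vertices of $G$, let $\varphi=\varphi_1\cup\varphi_2$. No edge from $R$ to the rest of $L$ has both ends colored $1$, so (G1) holds. A small face in $L$ is incident with $U$ or is a small face of $S_2$, so (G3) holds.

For (G2), a protected vertex in $L\setminus R$ is protected in $S_2$ or lies on its boundary. Every other protected vertex is protected in $S_1$. This needs checking only for vertices of $R$ in (a). None of them has a tether in $L$, by Lemma~\ref{lem:collar}, and a small face in $L$ protecting one of them would be bounded by $R$ itself.

Finally, $R-U$ with $w$ replaced by $p$ is a path $P$ of color $2$ under $\varphi_2$. The edges counted in the cost of $\varphi_2$ can therefore be chosen outside $P$. Remove them, and remove the edges counted for $\varphi_1$. A remaining cycle of color $2$ under $\varphi$ would contain a cycle, or a path with both ends on $P$, that uses only edges in $L$ not on $R$. Both are impossible. So the cost of $\varphi$ is at most the sum of the two costs, which is at most $16h(\Sigma)$, a contradiction.
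\end{proof}

We now describe the main reduction. By Lemma~\ref{lem:basic}(c), each $Q$-edge joins vertices consecutive on $K$, so $G[Q]$ is a disjoint union of paths. Let $z\in K$ be an end of a longest one, and let $t$ be its neighbor in $Q$, if there is one. The $Q$-edges other than $zt$ are \emph{fixed}; there are at most two. Order the edges at $z$ from left to right, with $zt$ last.

A \emph{center} is either $z$, or a vertex $b\notin Q$ such that $N_G(z)=\{b,t\}$ and $N_G(b)\cap Q=\{z\}$. Fix a center $y$. Let $x_0,\dots,x_k$ be its neighbors outside $Q$ from left to right. For $1\leq i\leq k$, let $f_i$ be the face between $yx_{i-1}$ and $yx_i$.

A \emph{link} is a path $yx_iq$ or $yx_iaq$ with $a\notin Q$ and $q\in Q\setminus\{z\}$, preceded by the edge $zy$ if $y\neq z$. By Lemma~\ref{lem:collar} it has a left side and a right side, and $zt$ lies on the right. If $y=z$, Lemma~\ref{lem:clean}(a) shows that at most one link ends at $t$. It has the form $zx_kct$ and runs around a small face. We call it the \emph{last link}, and we call all other links \emph{proper}. (If $y\neq z$, all links are proper.) The vertex $x_i$ is \emph{free} if it lies on no proper link, except that $x_k$ is not free if the last link exists and $c$ is exposed.

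\begin{itemize}
\item[(A)] If $x_i$ is free, then neither $x_i$ nor any neighbor $a\neq y$ of $x_i$ is protected or in $Q$.
\end{itemize}
Indeed, $a\notin Q$. Also $a$ has no neighbor in $Q$, unless $a=c$, in which case $t$ is the only one and $a$ is not exposed. So $a$ is not protected, by Lemma~\ref{lem:basic}(b). The vertex $x_i$ has at most one neighbor in $Q$. It is not exposed, since otherwise some such $a$ would lie on an outer face.

Each free $x_i$ with $i\geq 1$ now \emph{releases} at most one neighbor other than $y$.
\begin{itemize}
\item[(R1)] Unless (R2) applies to it, $x_i$ releases its neighbor on $f_i$ if $f_i$ is a small face of length $5$.
\item[(R2)] Suppose that $y=z$, that $f_1$ is a small face of length $4$, and that $x_1,\dots,x_i$ are all free. If $i<k$, then $x_i$ releases its neighbor on $f_{i+1}$ if this is a small face of length $5$. If $i=k$, then $x_i$ releases $c$ if the last link exists.
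\end{itemize}
A vertex $a$ released by $x_i$ is adjacent to no other $x_j$. Otherwise $yx_iax_j$ would bound a second small face along the path $yx_ia$, and $x_i$ would have degree two.

Obtain a scene $S'$ by deleting $z,y,x_0,\dots,x_k$ and pulling to the boundary all remaining neighbors of the $x_i$ that are neither released nor in $Q$. The pulled vertices occupy an interval $I$ of $K$ in place of $z$. Let $Q'$ be the set of boundary vertices of $S'$. Each $Q'$-edge is of one of three kinds:
\begin{itemize}
\item a fixed edge;
\item a \emph{cross} edge, with exactly one end in $I$; this is the final edge of a link;
\item a \emph{far} edge, with both ends in $I$. By Lemma~\ref{lem:clean}(a) it lies opposite $y$ on a small face $f_j$ of length $5$, and by (R1) and (R2) the vertex $x_j$ is not free.
\end{itemize}
Cut $S'$ along all $Q'$-edges, along what remains of the curves of the deleted edges $x_iq$ with $q\in Q\setminus\{z\}$, and along a tether of $c$ if the last link exists and $c$ is exposed in $S$. These are dividers by Lemma~\ref{lem:collar}.

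Each $x_i$ that is not free \emph{supplies} one of these dividers, from a proper link or from the tether. The far edges on $f_1,\dots,f_i$ lie to the left of this divider. All other far edges lie to its right, and so does $ct$ if the last link exists. Hence a piece has at most one far edge.

A cross edge of a piece $M$ separates one of the two ends of $I$ from $M$. So $M$ has at most one \emph{left} cross edge and at most one \emph{right} cross edge.

\begin{lemma}\label{lem:reduction}
For every center, some piece contains a fixed edge and at least two of the following:
\begin{itemize}
\item[\rm(i)] a left cross edge whose link has no fixed edge on its left side;
\item[\rm(ii)] a right cross edge whose link has no fixed edge on its right side;
\item[\rm(iii)] a far edge.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that every piece is good. Then $S'$ is colorable, by minimality and Lemma~\ref{lem:pieces}(a). Extend its coloring by giving color $1$ to all $x_i$ and color $2$ to $y$ and $z$. Neither $y$ nor $z$ lies on a cycle of color $2$, so the cost is unchanged.

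The only possible neighbor of $x_i$ with color $1$ is the vertex it released. That vertex is exposed in $S'$ and adjacent to no other $x_j$, so (G1) holds. By (A), neither end of such an edge is protected in $S$. Protected vertices of $S$ that survive in $S'$ are protected there or lie in $Q'$, so (G2) holds. Every small face of $S$ contains some $x_i$ or is a small face of $S'$, so (G3) holds. Thus $S$ is colorable, a contradiction.

Hence some piece $M$ has at least four $Q'$-edges, and one of them is fixed. Each cross edge of $M$ not as in (i) or (ii) separates a fixed edge from $M$, and different cross edges separate different fixed edges. So these cross edges and the fixed edges of $M$ number at most two in total. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scene}]
By Lemma~\ref{lem:reduction} there is a fixed edge, so $t$ exists. Call a link \emph{forward} if it does not end at $t$ and has no fixed edge on its right side. If the $Q$-edges do not form a matching, then $t$ is incident with a fixed edge and no center has a forward link. If they do form a matching, we may exchange $z$ and $t$, reversing left and right, and so speak of forward links of $t$.

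\medskip\noindent
\textbf{Case 1:} \emph{The $Q$-edges form a matching, and both $z$ and $t$ have a forward link.}

Let these links end at $q$ and $q'$, respectively. Going left from $z$ along $K$, we meet $q'$, then all fixed edges, then $q$, and then $t$. Hence the two links share an inner vertex $v$.

As $G$ is triangle-free, $v$ is not the first inner vertex of both links. It is not the second of both, since then $qvq'$ would contradict Lemma~\ref{lem:clean}(c). By symmetry, $v$ is adjacent to $z$ and the link of $t$ is $tuvq'$. The cycle $ztuv$ bounds a small face, so $v=x_k$ for the center $z$.

The link $zx_kq'$ has no fixed edge on its left side, so the piece given by Lemma~\ref{lem:reduction} lies to the right of its divider. All far edges lie to the left. So does any edge as in (i), because its link has an empty left side by Lemma~\ref{lem:clean}(b). This contradicts Lemma~\ref{lem:reduction}.

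\medskip\noindent
\textbf{Case 2:} \emph{Otherwise.}

By symmetry we may assume that the center $z$ has no forward link. We claim that this alone implies the following.
\begin{itemize}
\item[(B)] The vertex $z$ has degree two, and $b=x_0$ has no other neighbor in $Q$. The last link $zbct$ exists, and $c$ is not exposed. Some link $zbaq$ has an empty left side.
\end{itemize}

Let $M$ be the piece given by Lemma~\ref{lem:reduction} for $y=z$. An edge as in (ii) must be $ct$. The divider supplied by $x_j$ separates $ct$ from a far edge on $f_j$, so (ii) and (iii) do not both occur. Hence $M$ contains an edge $aq$ as in (i), and an edge $e$ that is either a far edge on some $f_j$ or the edge $ct$. In the latter case put $j=k+1$.

By Lemma~\ref{lem:clean}(b), any link ending with $aq$ has an empty left side, and so equals $zx_0aq$. Also $a\neq c$, as $x_0$ has degree at least three. Therefore $aq$ lies to the left of the divider from every other proper link, and to the left of the tether of $c$ if it was used.

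No divider separates $aq$ from $e$. It follows that $x_1,\dots,x_{j-1}$ are free, that $x_0$ has no neighbor in $Q\setminus\{z\}$, and that $c$ is not exposed if $e=ct$. By Lemmas~\ref{lem:basic}(d) and~\ref{lem:clean}(a), the edge $zx_0$ lies on a small face of length $4$. If $k\geq 1$, this face is $f_1$, since the face to the left of $zx_0$ is outer. Then $j\geq 2$, and (R2) makes $x_{j-1}$ release an end of $e$, a contradiction. So $k=0$ and $e=ct$, which proves (B).

By (B), $b$ is a center. The only small face at $z$ is bounded by $zbct$. So Lemma~\ref{lem:clean}(a) gives:
\begin{itemize}
\item[(C)] $zbct$ is the only cycle of length at most $5$ through $z$.
\end{itemize}

We next show that $b$ has no forward link. Suppose it has one, ending at $r$. Then the $Q$-edges form a matching. As $c$ is not exposed, $t$ has degree at least three. So (B) fails for $t$, and $t$ has a forward link, ending at $r'$, say. As in Case~1, the two links share an inner vertex $v$. We have $v\neq b$, since $b$ is adjacent to neither $t$ nor $r'$. Thus $v$ lies one or two steps from $b$ along the first link, and one or two steps from $t$ along the second.
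\begin{itemize}
\item If these two numbers differ, there is a $5$-cycle through $z$, contrary to (C).
\item If both are two, then $rvr'$ contradicts Lemma~\ref{lem:clean}(c).
\item If both are one, then $v=c$ by (C). The link of $b$ is not $zbcr$, as this would be a forward link of $z$. So it is $zbcur$ for some $u$. By Lemma~\ref{lem:clean}(b), the path $tcur$ has an empty side. Then $c$ is exposed, contrary to (B).
\end{itemize}

Now apply Lemma~\ref{lem:reduction} to the center $b$. No cross edge ends at $t$, by (C), and there is no forward link. So (ii) does not occur. Hence (i) does, for some link $zbx_ia'q'$.

Take a tether of $b$ in the empty left side of the link $zbaq$ from (B). Together with $bx_ia'q'$ it forms an arc. Let $L$ be the side of this arc that does not contain $z$. Then $L$ contains no fixed edge and no edge from $b$ to $Q$, so it is empty by Lemma~\ref{lem:clean}(b). But $L$ contains the path $baq$. This forces $x_i=a$ and $a'=q$, which is impossible since $a'\notin Q$.
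\end{proof}

\end{document}
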